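\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\p{\partial}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\si{\sigma}
\def\om{\omega}
\def\ka{\kappa}
\def\na{\nabla}
\def\be{\mathbf e}
\def\br{\mathbf r}
\def\bl{\mathbf l}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\dv{\operatorname{div}}
\def\dist{\operatorname{dist}}
\def\qed{\hfill$\square$\medskip}
\newcommand{\sect}[1]{\bigskip\centerline{\bf #1}\nopagebreak\medskip}

\begin{document}
\title{On global three-dimensional supersonic jets expanding into vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}\medskip

We study the steady jet formed when a supersonic polytropic gas leaves a 3-D conic nozzle of finite length and enters a vacuum. The flow obeys the full Euler system. It has a Prandtl--Meyer fan at the lip and a free vacuum boundary, and part of it may turn backwards. Let $\vp_0$ be the half angle of the nozzle and $N_0$ the angle through which the fan turns the gas, with $\vp_0+N_0<\pi$. For $1<\gamma\le7/5$, which includes air, we find the exact threshold for global regularity. If $\vp_0>N_0/2$, a shock-free, piecewise smooth jet exists up to infinity, and it persists under all small smooth perturbations of the lip and of the incoming flow, with vorticity and variable entropy and without symmetry. If $\vp_0<N_0/2$, the gradient blows up on the axis at a finite distance. The Mach number need not be large, and the fan is not weak. For $7/5<\gamma\le2$ existence and stability hold under one further explicit inequality. We also show that the density behaves like $r^{-2}\rho_\infty(x/r)$, where $\rho_\infty$ vanishes exactly to the order $2/(\gamma-1)$ at the edge of the jet.

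\sect{\S1. Introduction and main results}

This paper deals with the global existence and stability of a supersonic jet which issues from a 3-D divergent nozzle into a vacuum. The gas satisfies the steady Euler system
$$\dv(\rho u)=0,\qquad \dv(\rho u\otimes u)+\na p=0,\qquad \dv(\rho Bu)=0,\eqno(1.1)$$
where $p=e^S\rho^\gamma$, $c^2=\gamma p/\rho$ and $B=\frac12|u|^2+\frac{c^2}{\gamma-1}$. Throughout, $1<\gamma\le2$ and $\ka=\frac{\gamma-1}2$. We write $r=|x|$, $\vp$ for the angle between $x$ and the positive $x_3$-axis, $\psi$ for the azimuth, and $y=r\sin\vp$.

The unperturbed nozzle is a part of the cone $\{\vp<\vp_0\}$, $0<\vp_0<\frac\pi2$, which ends at $r=r_0$. We normalize $r_0\sin\vp_0=1$. It carries the radial flow $(\hat\rho(r),\hat q(r)x/r,\hat S)$, for which $r^2\hat\rho\hat q$, $S$ and $B$ are constant, with an exit Mach number $M_0>1$. We perturb both the exit and the flow. Let
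$$D=\{r=r_0,\ \vp<\vp_0+\ve\vp_1(\psi)\},\qquad \Gamma=\p D,$$
and prescribe
$$(\rho,u,S)=(\hat\rho,\hat q\,x/r,\hat S)+\ve(\rho_1,u_1,S_1)\qquad\text{on }D.\eqno(1.2)$$
Here $\vp_1$ is any smooth periodic function and $\rho_1,u_1,S_1$ are any smooth functions on the sphere $\{r=r_0\}$. The nozzle is surrounded by vacuum. Since the pressure is positive at the lip $\Gamma$, the gas must expand there through a centered wave.

\medskip
{\bf Definition 1.1.} {\it A classical jet is a solution of (1.1)--(1.2) in an unbounded domain $\Omega$, bounded by $D$ and by a stream surface $\Sigma_v$ issuing from $\Gamma$, with the following properties.

(a) $(c,u,S)$ is locally Lipschitz in $\bar\Omega\setminus\Gamma$, $c>0$ in $\Omega$, and $c=0$ on $\Sigma_v$.

(b) Let $\Sigma_h$, the head of the fan, be the Mach surface which enters the stream from $\Gamma$. Between $D$ and $\Sigma_h$ the flow is the smooth continuation of (1.2). It is $C^2$ up to $\Sigma_h$ from either side.

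(c) The dilations of the flow about any point of $\Gamma$ converge to the Prandtl--Meyer fan which joins the state at that point to vacuum. Away from the edge and the vacuum, the first derivatives converge locally uniformly on either side of the head.}
\medskip

Let $\mu=\arcsin(c/|u|)$ be the Mach angle. A Prandtl--Meyer fan which ends in vacuum turns the flow through the angle
$$N(\mu)=\int_0^\mu\frac{\cos^2z}{\ka+\sin^2z}\,dz=\sqrt{\tfrac{\gamma+1}{\gamma-1}}\arctan\Big(\sqrt{\tfrac{\gamma+1}{\gamma-1}}\tan\mu\Big)-\mu.\eqno(1.3)$$
Put $\mu_0=\arcsin(1/M_0)$, $N_0=N(\mu_0)$, and
$$\cT=\Big\{(\theta,\mu):\ 0\le\mu\le\mu_0,\quad \vp_0-\tfrac12\big(N_0-N(\mu)\big)\le\theta\le\vp_0+N_0-N(\mu)\Big\}.\eqno(1.4)$$
This set is a triangle in the variables $(\theta,N)$. Our main results are as follows.

\medskip
{\bf Theorem 1.1.} {\it Let $1<\gamma\le2$ and $M_0>1$. Assume that
$$\tfrac12N_0<\vp_0<\pi-N_0\eqno(1.5)$$
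and
$$\sin\theta>\sin\mu\cdot\max\Big\{1,\frac{\cos\mu}{\sqrt{\ka+\sin^2\mu}}\Big\}\qquad\text{on }\cT.\eqno(1.6)$$
Then there is $\ve_0>0$ such that (1.1)--(1.2) has a classical jet for $0\le\ve\le\ve_0$. It is $C^\infty$ in $\Omega$ up to $\Sigma_h$ from either side, and it has the following properties, with $C$ independent of $\ve$.

(i) $\Sigma_v$ consists of the half lines which leave $\Gamma$ in the terminal directions of the fans. The head $\Sigma_h$ is smooth and extends to infinity. The polar angle tends to $\vp_0+N_0+O(\ve)$ along $\Sigma_v$ and to $\vp_0-\frac12N_0+O(\ve)$ along $\Sigma_h$.

(ii) In $\Omega$,
$$C^{-1}r^{1-\gamma}\frac{\dist(x,\Sigma_v)}{\dist(x,\Gamma)}\le c\le Cr^{1-\gamma}\frac{\dist(x,\Sigma_v)}{\dist(x,\Gamma)},\qquad\Big|\frac u{|u|}-\frac xr\Big|\le Cr^{1-\gamma}.$$

(iii) Extend $\rho$ by zero. As $r\to\infty$, $r^2\rho(r\vartheta)$ converges uniformly on $\mathbb S^2$ to a function $\rho_\infty(\vartheta)$. This function vanishes outside the domain $D_\infty$ bounded by the terminal directions, and it is comparable to $\dist(\vartheta,\p D_\infty)^{2/(\gamma-1)}$ in $D_\infty$. As $\ve\to0$, it converges uniformly to the profile of the unperturbed jet.}

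\medskip
A stability estimate in the whole fan is given in Theorem 6.1. The lower bound in (1.5) cannot be improved.

\medskip
{\bf Theorem 1.2.} {\it Let $\ve=0$ and $\vp_0<\frac12N_0$. Then $\Sigma_h$ closes at a point of the axis. For any continuous solution which satisfies (b) and (c) up to that point, the gradient of $(c,u)$ on the downstream side of $\Sigma_h$ is at least $C^{-1}y^{-1/2}$ as the point is approached. In particular there is no classical jet.}

\medskip
{\bf Corollary 1.3.} {\it Let $1<\gamma\le\frac75$, $M_0>1$ and $\vp_0+N_0<\pi$. If $\vp_0>\frac12N_0$, a classical jet exists for the radial flow and for all its sufficiently small perturbations (1.2). If $\vp_0<\frac12N_0$, none exists for the radial flow.}

\medskip
{\bf Remark 1.1.} {\it For air the critical half angle is about $40^\circ$, $27^\circ$ and $14^\circ$ when $M_0=3$, $5$ and $10$. If $M_0=3$ and $\vp_0=45^\circ$, the edge of the jet makes an angle of about $126^\circ$ with the axis, so some of the gas flows backwards. For any $\gamma\in(1,2]$, any $\vp_0$ and any supersonic entrance state, (1.5)--(1.6) hold once the nozzle is long enough, because $\cT$ then shrinks to the point $(\vp_0,0)$.}

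\medskip
{\bf Remark 1.2.} {\it Xu and Yin [20] proved that the radial flow in an infinitely long cone is stable under small axisymmetric potential perturbations, and they treated the Euler system in [21]. There the solution stays close to an explicit flow, and vacuum occurs only at infinity. When the nozzle ends, even the unperturbed solution is unknown and far from radial, and vacuum occurs along a free boundary. Global flows with large data and vacuum in 2-D expanding nozzles were obtained by Wang and Xin [19].}

\medskip
{\bf Remark 1.3.} {\it Exhaust jets are described in Chapter V of Courant and Friedrichs [4]. For plane jets see Chen and Qu [3], Pandey and Raja Sekhar [13], and the references in [13]. Qu and Xiang [14] proved the stability of a 3-D jet near a cornered wedge, without vacuum. We also recall a construction by G. Lai of axisymmetric irrotational jets from a conic nozzle into vacuum. We were not able to consult it, and the case $\ve=0$ of Theorem 1.1 may overlap with it for some parameters. We know of no earlier global supersonic jet into vacuum without symmetry, nor of a proof of global existence down to the focusing threshold. The focusing mechanism in Theorem 1.2 is classical, see Meyer [12].}

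\medskip
{\bf Remark 1.4.} {\it For time-dependent flows, multidimensional centered rarefaction waves were constructed away from vacuum by Alinhac [1] and by Luo and Yu [9], and with vacuum by Jia and Luo [6]. Zhang [22] obtained global ones in spherical symmetry, next to a nearly constant state.}

\medskip
{\bf Remark 1.5.} {\it Part (iii) confirms, for these jets, the decay rate and the edge exponent used in engineering models of rocket plumes, see [17].}

\medskip
{\bf Remark 1.6.} {\it We do not treat the case $\vp_0=\frac12N_0$, or uniqueness among weak solutions. Theorem 1.2 does not assert that a shock forms, and the continuation of the flow past the focus is left open. We do not know whether (1.6) can be dropped when $\gamma>\frac75$. The condition $\vp_0+N_0<\pi$ says that the edge of the jet moves away from the axis.}

\medskip
We now describe the proof. Neither $x_3$ nor $r$ can serve as time in the whole fan. We use the distance to the axis, and we show that the velocity in this direction remains supersonic. For $\ve=0$ the axial derivatives of the two Riemann invariants satisfy a homogeneous system which preserves their signs under (1.6). These signs in turn keep the state in $\cT$. This gives a global solution of large amplitude. The choice of derivatives is a steady analogue of the rarefaction characters of Chen, El-Katri, Hu and Shen [2].

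For the 3-D problem we observe that $\Sigma_h$ and $\Sigma_v$ can be found before the flow between them. We subtract the state on $\Sigma_v$, divide by the relative distance $d$ to $\Sigma_v$, and take $-\log d$ as a coordinate. The result is a symmetric hyperbolic system with bounded coefficients on a half cylinder. Its boundary $\Sigma_h$ is characteristic, and we handle it by Rendall's reduction to a Cauchy problem [15]. As in the work of Serre [16] and Grassin [5], expansion makes the nonlinear terms integrable. However, the higher normal derivatives on $\Sigma_h$ may grow at infinity. We allow the higher energies to grow accordingly, and close the estimates by interpolation.

In \S2 we symmetrize the equations and continue the incoming flow. In \S3 we reformulate the problem in the fan. The solution near the lip is constructed in \S4, and the global axisymmetric jet in \S5. The global 3-D estimates are in \S6, and \S7 contains the proofs of the main results.

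\sect{\S2. The incoming flow and some preliminaries}

Following Makino, Ukai and Kawashima [11], we use a power of the pressure as an unknown. Put
$$b=\gamma-1,\quad a=\frac{\sqrt\gamma}{\ka}p^{\ka/\gamma},\quad\be=\frac u{|u|},\quad\Theta=(S,B),\quad Q^2=e^{-S/\gamma}|u|^2=2Be^{-S/\gamma}-\ka a^2.$$
Then $c=\ka ae^{S/2\gamma}$ and $\sin\mu=\ka a/Q$. Where $\rho>0$, (1.1) reads
$$u\cdot\na a+\ka a\dv u=0,\qquad u\cdot\na u+e^{S/\gamma}\ka a\na a=0,\qquad u\cdot\na S=0.$$
Splitting the second equation along and across $\be$, we get the equivalent system
$$\cos^2\!\mu\ \be\cdot\na a+\ka a\dv\be=0,\qquad Q^2\,\be\cdot\na\be+\ka a\big(\na a-(\be\cdot\na a)\be\big)=0,\qquad\be\cdot\na\Theta=0.\eqno(2.1)$$
It makes sense for either sign of $a$.

Let $t>0$ be a smooth function on an open cone, homogeneous of degree one. Write $x=tX(\eta)$, where $\eta=(\eta^1,\eta^2)$ are coordinates on $\{t=1\}$. A direction with $\be\cdot\na t>0$ has the form
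$$\be=E(\eta,v)=j^{-1}(X+v^i\p_iX),\qquad j=|X+v^i\p_iX|.$$
We set
$$\si=t^{-b},\qquad a=\si P,\qquad v=\si V,\qquad U=(P,V,\Theta),\qquad\Lambda=\operatorname{diag}\big(0,(1-b)I_2,0,0\big).$$

{\bf Lemma 2.1.} {\it Where $\be\cdot\na t>|\sin\mu|\,|\na t|$, the system (2.1) is equivalent to
$$t\p_tU+\si\cA^i\p_iU+\Lambda U=\si F,\qquad\cA(n):=n_i\cA^i=(V\cdot n)I+\ka P\cS(n).\eqno(2.2)$$
It has a positive definite symmetrizer $H$. The matrices $H$, $\cS(n)$ and the vector $\si^2F$ are smooth functions of $(\eta,a,v,\Theta)$. Moreover:

(i) $\si^2F$ vanishes to second order at $(a,v)=0$, and its first component vanishes when $a=0$.

(ii) For $n\ne0$, $\cS(n)$ has one negative eigenvalue $-\lambda(n)$, one positive eigenvalue, and a triple eigenvalue $0$. The eigenvector $\br=(1,\br_V,0)$ for $-\lambda(n)$ is smooth.

(iii) At $a=0$, $H$ is block diagonal with respect to $(P,V,\Theta)$, the nonzero eigenvalues are $\pm\lambda$, $\br_V\cdot n=-\lambda$, and $\bl\cdot\Lambda\br=\frac{1-b}2$. Here $\bl=H\br/(H\br\cdot\br)$ is the left eigenvector.}

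\medskip
{\bf Proof.} Let $\cD=t\p_t+v^i\p_i$ and $\alpha_k=jE_{v^k}\cdot\na t$. Then $tj\,\be\cdot\na=\cD$ and $t\na=(\na t)\cD+(t\na\eta^i-v^i\na t)\p_i$. The vectors $t\na\eta^i-v^i\na t$ are orthogonal to $\be$ and dual to the $\p_kX$, while $jE_{v^k}$ is the projection of $\p_kX$ onto $\be^\perp$. Hence $tjE_{v^k}\cdot\na=\alpha_k\cD+\p_k$. Multiply the first equation of (2.1) by $tj$ and the second by $tjE_v^T$. We obtain
$$A\,\cD\binom av+\ka a\binom{\p_iv^i}{\na_\eta a}+\binom{\ka af_0}{Q^2E_v^TE_\eta v}=0,\qquad A=\begin{pmatrix}\cos^2\mu&\ka a\alpha^T\\ \ka a\alpha&Q^2E_v^TE_v\end{pmatrix},$$
with $f_0=jE_{\eta^i}\cdot t\na\eta^i$. The Schur complement of the lower block of $A$ is $1-j^2|\na t|^2\sin^2\mu$, and $\be\cdot\na t=1/j$. Thus $A>0$ exactly under the stated condition.

At $v=0$ we have $E_\eta=E_v$ and $f_0=2$. So $A^{-1}$ times the undifferentiated term is $(ba,v)$ up to second order, and its first component vanishes at $a=0$. This gives (2.2) and (i), with
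$$H=A\oplus I_2,\qquad\cS(n)=A^{-1}\begin{pmatrix}0&n^T\\ n&0\end{pmatrix}\oplus0.$$
The signs in (ii) follow from Sylvester's law of inertia. The first component of the eigenvector is nonzero since $H\cS\br\cdot\br\ne0$. At $a=0$ one has $A=\operatorname{diag}(1,g)$ with $g>0$, $\lambda^2=n\cdot g^{-1}n$ and $\br_V=-g^{-1}n/\lambda$, which gives (iii).\qed

We call a function of $t\ge1$, of $\ve\in[0,\ve_0]$ and of other variables {\it regular} if
$$|\mathcal Zf|\le C_{\mathcal Z},\qquad|\mathcal Z(f-f|_{\ve=0})|\le C_{\mathcal Z}\,\ve$$
for every product $\mathcal Z$, possibly empty, of $t\p_t$ and of derivatives in the other variables.

\medskip
{\bf Lemma 2.2.} {\it For small $\ve$, the data (1.2), taken on the whole sphere, have a smooth supersonic continuation $U^c$ to a neighborhood of $\{r\ge r_0\}$. With $t=r/r_0$ it is regular, and $P^c$ is bounded below by a positive constant.}

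\medskip
{\bf Proof.} Regard $V$ as a vector field on the sphere. Using covariant derivatives in (2.2) changes only $F$. The radial solution $\hat U$ has $\hat V=0$. Its Mach number increases and $\hat\rho\sim r^{-2}$ (see [20, Lemma 2.1]), so $\hat P$ and $H$ are bounded above and below. By Lemma 2.1(iii), $H\Lambda$ is a nonnegative symmetric matrix up to $O(\si)$. By (2.2), $t\p_tH=O(\si)$ for solutions bounded in $C^1$. Let $\mathcal E_k$ be the $H^k$ energy of $U^c-\hat U$ formed with $H$. As long as $U^c-\hat U$ is small in $C^1$, the usual estimate for symmetric systems gives $t\mathcal E_k'\le C_k\si\mathcal E_k$. Since $\int_1^\infty\si\,dt/t<\infty$, the solution is global and $\mathcal E_k\le C_k\ve^2$. The $t\p_t$ derivatives are bounded by means of the equation.\qed

Consider next an axisymmetric flow without swirl, with $\Theta$ constant. Let $\theta$ be the angle between $u$ and the axis, and let $\p_\pm$ be the unit derivatives in the directions $\theta\pm\mu$ of a meridian plane. From (1.3),
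$$dN=\frac{\cos\mu}Q\,da,\qquad\mu':=\frac{d\mu}{dN}=\frac{\ka+\sin^2\mu}{\cos^2\mu}.$$
Since $\dv\be=\be^\perp\cdot\na\theta+\sin\theta/y$, where $\be^\perp=\p\be/\p\theta$, the system (2.1) becomes
$$\p_\pm R_\pm=\mp\frac{\sin\theta\sin\mu}y,\qquad R_\pm=\theta\pm N.\eqno(2.3)$$
In the radial flow $\theta=\vp$ and $\p_\pm\theta=\pm\sin\mu/r$, so $r\p_rN=-2\tan\mu$. Therefore
$$\theta-\tfrac12N=\vp_0-\tfrac12N_0\qquad\text{on }\Sigma_h\text{ when }\ve=0.\eqno(2.4)$$
Thus one side of $\cT$ consists of the states on the head. The side $\theta+N=\vp_0+N_0$ consists of the states in the fan at the lip.

\medskip
{\bf Lemma 2.3.} {\it Condition (1.5) implies (1.6) if $\gamma\le\frac75$, and also if $\gamma\le\frac32$ and $N_0\ge2\mu_0$.}

\medskip
{\bf Proof.} By (1.5), $N_0<\frac{2\pi}3$, and $\frac N2<\theta<\pi-N$ on $\cT$. Hence $\sin\theta>\sin\frac N2$. It suffices to show that $N\ge2\mu$ and $N\ge2\chi$ for $\mu\le\mu_0$, where $\chi=\arcsin\big(\sin\mu\cos\mu/\sqrt{\ka+\sin^2\mu}\big)$.

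With $z=\sin^2\mu$ and $\ka\le\frac14$,
$$\frac{d\chi}{d\mu}=\frac{\ka-2\ka z-z^2}{(\ka+z)\sqrt{\ka+z^2}}\le\frac{\sqrt\ka\,(1-z)}{\ka+z}\le\frac12\frac{dN}{d\mu},$$
so $N\ge2\chi$. Since $N$ is concave and $N(0)=0$, the inequality $N\ge2\mu$ at one point implies it at all smaller $\mu$. This settles the second case. If $\gamma\le\frac75$, then $N(\frac\pi3)\ge\sqrt6\arctan\sqrt{18}-\frac\pi3>\frac{2\pi}3$, because $N$ decreases with $\ka$. Thus $\mu_0<\frac\pi3$, and again $N\ge2\mu$.\qed

\sect{\S3. Reformulation of the problem in the fan}

In \S\S3--6 we assume (1.5)--(1.6) and take $\ve$ small. We use Lemma 2.1 with
$$t=\frac y{r_0\sin(\vp_0+\ve\vp_1(\psi))},\qquad\eta=(\xi,\psi),\qquad\xi=-\frac{x_3}y=-\cot\vp.$$
The lip lies in $\{t=1\}$. For $\ve=0$ and a state without swirl, the condition of Lemma 2.1 is $\sin\theta>\sin\mu$, which holds on $\cT$. The ratio $r/t$ depends only on $\eta$ and $\ve$, and $v=0$ means $\be=x/r$ in either system of coordinates. Hence $U^c$ is also regular in the present variables, in a fixed neighborhood of the unperturbed head. Put
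$$\om=\frac{t-1}t,\qquad\tau=\log(t-1),\qquad\p_\tau=\om\,t\p_t.$$

Let $\Xi=V\cdot n-\ka P\lambda(n)$ be the smallest eigenvalue of $\cA(n)$. For $\ve=0$, $n=(1,0)$ and states in $\cT$, we have $\si\Xi=-\cot(\theta-\mu)-\xi$, and $R_+$ is constant along the integral curves of $\br$. Consequently
$$\br\cdot\na_U\Xi=-\frac{(1+\mu')\cos\mu}{Q\sin^2(\theta-\mu)}\le-C^{-1}.\eqno(3.1)$$
The last bound persists under small changes of $\ve$, $n$ and the state.

\medskip
{\it The head.} We seek $\Sigma_h$ in the form $\xi=h_1(t,\psi)$, where
$$t\p_th_1=\si\,\Xi\big|_{U=U^c,\ n=(1,-\p_\psi h_1)},\qquad h_1(1,\psi)=-\cot(\vp_0+\ve\vp_1).\eqno(3.2)$$
For $\ve=0$, (2.4) and (1.5)--(1.6) give a bounded global solution, and $\psi$ is constant along its characteristics. The characteristic equations of (3.2) have the form $t\frac d{dt}(\psi,h_1,\p_\psi h_1)=\si\cdot(\text{regular})$, and $\si/t$ is integrable. By Gronwall's inequality their solutions change by $O(\ve)$, uniformly in $t$, together with all derivatives in the initial azimuth. So the characteristics do not cross, $h_1$ is global, and $h_1$ and $\si^{-1}t\p_th_1$ are regular. The latter equals $-\ka P^c\lambda+O(\ve)<0$.

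\medskip
{\it The fan at the lip.} At a point of $\Gamma$, freeze $t=1$, $\eta$ and $n=(1,-\p_\psi h_1)$. Follow the integral curve $U^f(P)$ of $\br$ from $U^c$ down to $P=0$. This is the Prandtl--Meyer fan. For $\ve=0$ it is a side of $\cT$. It therefore exists for small $\ve$, and $d\Xi/dP<0$ along it by (3.1). Let $\be_*$ be the flow direction at $P=0$.

\medskip
{\it The vacuum surface.} Let $\Sigma_v$ be the union of the half lines from $\Gamma$ with directions $\be_*$. On each of them put $a=0$, $\be=\be_*$, and keep $\Theta$ constant. This defines a state $U^v$ which satisfies (2.2), since for $P=0$ that system involves only derivatives along the lines. For $\ve=0$ the lines lie in meridian planes and have the angle $\vp_0+N_0\in(0,\pi)$. So for small $\ve$, the coordinate $\eta$ along them is a smooth function of $1/t\in[0,1]$, $\ve$ and the initial azimuth, and $\psi$ differs from the initial azimuth by $O(\ve)$ in every $C^k$. Thus $\Sigma_v=\{\xi=h_0(t,\psi)\}$ with $h_0$ smooth in $1/t$, and $v=t\,d\eta/dt=O(1/t)$. As $b\le1$, the functions $h_0$, $\si^{-1}t\p_th_0$ and $U^v$ are regular.

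\medskip
Let $L=h_0-h_1$ and $\ell=L/\om$. The function $\ell$ is regular. It is bounded below by a positive constant, since for $\ve=0$ the function $h_1$ decreases and $h_0-h_0(1)$ is a positive multiple of $\om$. Between the two surfaces we introduce $s\ge0$ and a new unknown $W$ by
$$\xi=h_d:=h_0-dL,\qquad d=e^{-s},\qquad U=U^v(t,\psi)+d\,W(\tau,s,\psi).\eqno(3.3)$$
Then
$$L\,\p_\xi U=-\p_dU=\p_sW-W.\eqno(3.4)$$
After multiplication by $\om/d$, (2.2) becomes
$$\cN W:=\p_\tau W+\si\cM(\p_sW-W)+\si\om\cA^2\p_\psi W+\om\Lambda W-\si\om\cF=0,\eqno(3.5)$$
where, with $n=(1,-\p_\psi h_d)$,
$$\cM=\frac{\cA(n)-\si^{-1}t\p_th_d\,I}{d\,\ell},\qquad\cF=\frac{F-\cA^2\p_\psi U^v-\si^{-1}(t\p_t+\Lambda)U^v}d.\eqno(3.6)$$
We regard these as functions of $(t,\psi,d,W)$. Both numerators vanish at $d=0$: the first because $\Sigma_v$ is a stream surface, the second because $U^v$ satisfies (2.2). Hence $\cM$, $\cA^2$, $\cF$ and $H$ are regular, up to $d=0$, on each set
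$$\cK_R=\{(t,\psi,d,W):\ |W|\le R,\ H\ge R^{-1}\}.$$
The matrices $H\cM$ and $H\cA^2$ are symmetric.

Let $W^c=(U^c-U^v)/d$, which solves (3.5) near $s=0$. The boundary condition is
$$W=W_0:=W^c|_{s=0}\qquad\text{on }s=0.\eqno(3.7)$$
By (3.2), the boundary matrix is
$$\cM_0=\cM|_{s=0,\,W=W_0}=\ell^{-1}\ka P^c(\cS+\lambda I).$$
So $H\cM_0\ge0$, the kernel of $\cM_0$ is spanned by $\br$, and $\cM_0$ has a regular inverse on $\{Z:\bl\cdot Z=0\}$. We write $Z^\perp=Z-(\bl\cdot Z)\br$.

At $t=1$ define $P(d)$ by $\Xi(U^f(P))=\p_th_0-d\ell$. Then $P(0)=0$, $P(1)=P^c$ and $P'>0$. The function $W^f=(U^f-U^v)/d$ is smooth for $0\le d\le1$. It satisfies (3.7) and $\cM(\p_sW^f-W^f)=0$ at $t=1$. We first improve it to an accurate approximate solution.

\medskip
{\bf Lemma 3.1.} {\it For every $K$ there is $W^a=W^f+\sum_{k=1}^{K-1}(t-1)^kW^{(k)}(s,\psi)$ such that, as $t\to1$,
$$\cN W^a=O(\om^K),\qquad W^a|_{s=0}=W_0+O(\om^K),$$
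together with all $(\tau,s,\psi)$ derivatives and uniformly in $s\ge0$. Each derivative of $W^{(k)}$ is bounded and differs by $O(\ve)$ from its value at $\ve=0$.}

\medskip
{\bf Proof.} Let $\cM^f$ be $\cM$ at $t=1$, $W=W^f$, and evaluate $\br,\bl$ on the fan. Since $W^f-\p_sW^f=P'\br$, the equation for $Z=W^{(k)}$ is
$$kZ+\cM^f\p_sZ-\cC Z=f_k,\qquad\cC Z=\cM^fZ+P'\ell^{-1}\big(Z\cdot\na_U\cA(n)\big)\br.\eqno(3.8)$$
Here $f_k$ is determined by the previous terms and has bounded derivatives. We have $\bl\cM^f=0$ and
$$\bl\cdot\cC\br=P'\ell^{-1}\,\br\cdot\na_U\Xi=-1.$$
So the $\bl$ component of (3.8) is the algebraic relation $(k+1)\,\bl\cdot Z=\bl\cdot(\cC Z^\perp+f_k)$. The other components form an ordinary differential system in $s$ for $Z^\perp$, because $\cM^f=\ka(P/d)\ell^{-1}(\cS+\lambda I)$ is uniformly invertible on $\{\bl\cdot Z=0\}$.

We compute the limit of this system at $d=0$. There $Z\cdot\na_U\cA(n)=(Z_V\cdot n)I+\ka Z_P\cS$, so $(\cC Z)^\perp=\cM^fZ$. By Lemma 2.1(iii), $\ell=-P'\,\br\cdot\na_U\Xi=(1+\ka)\lambda P'$. Hence the nonzero eigenvalues of $\cM^f$ at $d=0$ are $\beta$ and $2\beta$, where $\beta=\ka/(1+\ka)\le\frac13$. In a smooth frame the system is therefore
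$$\p_sZ^\perp=\big(I-k(\cM^f|_{d=0})^{-1}+O(e^{-s})\big)Z^\perp+O(1).$$
The limiting matrix has the negative eigenvalues $1-k/\beta$ and $1-k/(2\beta)$. Thus every solution is bounded. The same argument applies to derivatives and to differences in $\ve$.

Choose $Z^\perp|_{s=0}$ to match the $k$-th Taylor coefficient of $W_0$. By induction the new partial sum $\tilde W$ satisfies $\cN\tilde W=O(\om^{k+1})$ and
$$\tilde W|_{s=0}=W_0+z(\psi)(t-1)^k\br+O(\om^{k+1})$$
for some $z$. Now let $\bl$ be the left null vector of $\cM_0$. For any $W$ which satisfies (3.7), the quantity $\bl\cdot\cN W|_{s=0}$ does not involve $\p_sW$, so it equals $\bl\cdot\cN W^c|_{s=0}=0$. Applying this to $\tilde W$ minus its boundary error gives
$$\bl\cdot\cN\tilde W|_{s=0}=(k+1)z(t-1)^k+O(\om^{k+1}).$$
Hence $z=0$, which completes the induction.\qed

Next we determine the normal derivatives $W_j=\p_s^jW|_{s=0}$ along the whole head. In the following lemma each $O(\cdot)$ holds also for all $(\tau,\psi)$ derivatives, uniformly in $\ve$.

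\medskip
{\bf Lemma 3.2.} {\it Given $m$, let $K$ be sufficiently large. There are smooth functions $W_1,\dots,W_{m+1}$ of $(\tau,\psi)\in\mathbb R\times\mathbb S^1$ with the following properties. If $W$ has the normal derivatives $W_0,\dots,W_{m+1}$ at $s=0$, then $\p_s^j\cN W|_{s=0}=0$ for $j\le m$. Moreover, for $j\ge1$,
$$W_j=\p_s^jW^a|_{s=0}+O(\om^K)\quad(\tau\to-\infty),\qquad W_j=O(\si^{1-j})\quad(\tau\in\mathbb R).\eqno(3.9)$$}

{\bf Proof.} The equation for $j=0$ says that $W_1=\p_sW^c+z\br$ for a scalar $z$. For $j\ge1$ the equation is
$$\p_\tau W_j+\si\cM_0W_{j+1}+\si\om\cA^2\p_\psi W_j+\om\Lambda W_j+\si\mathcal Q_j=0.\eqno(3.10)_j$$
Here $\mathcal Q_j$ is a polynomial with regular coefficients in $W_1,\dots,W_j$ and $\p_\psi W_1,\dots,\p_\psi W_{j-1}$. In each monomial the indices add up to at most $j+1$.

Put $T=\p_\tau+\si\om(\bl\cdot\cA^2\br)\p_\psi$. Since $\si\om$ is integrable over $\tau\in\mathbb R$, the flow of $T$ and its inverse have bounded derivatives. As $W^c$ is a solution, the $\bl$ component of $(3.10)_1$ is
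$$Tz+\mathfrak c_1z+\si\mathfrak qz^2=0,\qquad\mathfrak q=\ell^{-1}\br\cdot\na_U\Xi<0,\eqno(3.11)$$
with $\mathfrak c_1$ regular. On the head, the $\tau$ derivatives of $\eta,a,v,\Theta$ and $n$ are $O(\si)$, and so is $\p_\tau\br$. Lemma 2.1(iii) then gives
$$\mathfrak c_1=\tfrac{1-b}2+O(\si).\eqno(3.12)$$
The function $w=1/z$ must solve the linear equation $Tw-\mathfrak c_1w=\si\mathfrak q$. The value furnished by $W^a$ solves it up to $O(\om^K)$ and tends to $-1/P'(1)<0$ as $\tau\to-\infty$. If $K>\sup|\mathfrak c_1|$, integration from $-\infty$ along $T$ corrects it by $O(\om^K)$ to an exact solution. Since $\mathfrak q<0$, this solution stays negative. By (3.12), $w=O(t^{(1-b)/2})$ and $w\le-C^{-1}t^{(1-b)/2}$. Hence $z$ is global and $z=O(1)$.

Let $j\ge2$, and suppose that the earlier functions have been found. The $\bl$ component of $(3.10)_{j-1}$ already holds, and the other components determine $W_j^\perp$. This part satisfies both statements in (3.9), since $\mathcal Q_{j-1}=O(\si^{2-j})$. The $\bl$ component of $(3.10)_j$ is a linear equation
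$$Tz_j+\mathfrak c_jz_j=O(\si^{1-j})$$
for $z_j=\bl\cdot W_j$. The coefficient $\mathfrak c_j$ depends on the earlier functions only through $W_1$. It satisfies (3.12), and its limit at $-\infty$ does not depend on $K$. For large $K$ we again correct the value furnished by $W^a$ by $O(\om^K)$. Forward integration gives $z_j=O(\si^{1-j})$, since $\si^{1-j}$ grows exponentially in $\tau$ and $b\le1$.\qed

\sect{\S4. A basic energy estimate and the solution near the lip}

From now on $\na=(\p_s,\p_\psi)$ when it acts on functions on the half cylinder $[0,\infty)\times\mathbb S^1$. We use the uniformly local norms
$$\|W\|_k^2=\sup_{s_0\ge0}\sum_{|\nu|\le k}\int\chi|\na^\nu W|^2\,ds\,d\psi,\qquad\chi=e^{-|s-s_0|}.$$
The Sobolev, interpolation and Moser inequalities [18, Chapter 13] carry over to these norms by summation over unit cells. Energy estimates are made for fixed $s_0$, with constants independent of it.

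If $W$ solves (3.5) with values in $\cK_R$, then the $\tau$ derivatives of $\eta,a,v,\Theta$ at fixed $(s,\psi)$ are $O(\si(1+|\na W|))$. Hence
$$|\p_\tau H|+\si|\p_s(H\cM)|+\si|\p_\psi(H\cA^2)|\le C\si(1+|\na W|),\qquad H\Lambda Z\cdot Z\ge-C\si|Z|^2.\eqno(4.1)$$

{\bf Lemma 4.1.} {\it Let $W,\tilde W$ be bounded in $C^1$ with values in $\cK_R$, and let $\cN W=0$. Put $Y=W-\tilde W$ and $\mathcal E=\int\chi H(W)Y\cdot Y$. Then
$$\mathcal E'\le C_R\si\big(1+\|\na W\|_{L^\infty}+\|\na\tilde W\|_{L^\infty}\big)\mathcal E+C_R\|\cN\tilde W\|_0\,\mathcal E^{1/2}+C_R\si\sup_{s=0}|Y|^2.\eqno(4.2)$$}

{\bf Proof.} With the coefficients evaluated at $W$,
$$\p_\tau Y+\si\cM\p_sY+\si\om\cA^2\p_\psi Y+\om\Lambda Y=-\cN\tilde W+O\big(\si(1+|\na\tilde W|)|Y|\big).\eqno(4.3)$$
Multiply by $2\chi HY$, integrate by parts, and use (4.1) and $|\chi'|\le\chi$.\qed

Fix $m\ge6$. We say that $W$ is {\it compatible} at time $\tau$ if $\|W\|_m<\infty$, it has values in some $\cK_R$, and $\p_s^jW|_{s=0}=W_j(\tau)$ for $j\le m-1$.

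\medskip
{\bf Lemma 4.2.} {\it Compatible data at a time $\tau_1$ give a unique local compatible solution of (3.5). It can be continued past any finite time up to which it stays in some $\cK_R$ with $\na W$ bounded.}

\medskip
{\bf Proof.} We use the standard theory of quasilinear symmetric hyperbolic systems without boundary, with smooth bounded coefficients and a source term with $m$ bounded derivatives. Data in the uniformly local space $H^m$, with values in a compact part of the domain of hyperbolicity, have a unique local solution in that space (Kato [7]). It continues as long as its values stay in a compact part and its gradient is bounded (see [10, Theorem 2.2], whose proof is unchanged by the weight $\chi$).

Fix a compact time interval. For $s\le0$ let $\tilde s(s)$ be smooth, uniformly small, equal to $s$ near $0$, and constant for $s\le-1$. Extend the coefficients of $\cN$ to $s<0$ by putting $d=e^{-\tilde s}$, and let $W^-=\sum_{j\le m+1}W_j\tilde s^j/j!$. By Lemma 3.2, $\mathbf 1_{s<0}\,\cN W^-$ is of class $C^m$. Solve
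$$\cN W=\mathbf 1_{s<0}\,\cN W^-\qquad\text{on }\mathbb R\times\mathbb S^1,$$
with the given data extended by $W^-$.

In $s<0$, the difference $Y=W-W^-$ solves a homogeneous linear symmetric system whose principal coefficients are evaluated at $W^-$. Its energy in $s<0$, with the weight $e^{s}$, has the boundary term $-\si\int H\cM_0Y\cdot Y\,d\psi\le0$. So $Y=0$ for $s\le0$, and the restriction of $W$ to $s\ge0$ is compatible. Uniqueness follows from Lemma 4.1.\qed

We write $W^\ve$ when the dependence on $\ve$ matters.

\medskip
{\bf Theorem 4.3.} {\it Let $K$ be sufficiently large. There are $\tau_0$ and $C$, independent of $\ve$, and a compatible solution of (3.5) for $\tau\le\tau_0$, such that
$$\|W-W^a\|_m\le C\om^K,\qquad\|W^\ve-W^0\|_0\le C\ve^{1/2}.\eqno(4.4)$$
It is the only solution of (3.5), (3.7) with $W-W^a=O(\om^K)$ in $C^1$.}

\medskip
{\bf Proof.} We follow the usual scheme for Fuchsian systems, see [8]. Let $\chi_0(s)$ be a cutoff equal to $1$ near $0$, and set
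$$W^b=W^a+\chi_0\sum_{j\le m+1}\big(W_j-\p_s^jW^a|_{s=0}\big)\frac{s^j}{j!}.$$
By Lemmas 3.1 and 3.2, $W^b-W^a$ and $\cN W^b$ are $O(\om^K)$ with all derivatives, and $\p_s^j\cN W^b|_{s=0}=0$ for $j\le m$. Fix $R$ and a small $\varrho>0$ so that, for $t$ near $1$, all values within $\varrho$ of $W^f$ lie in $\cK_R$. Choose $\tau_0$, depending on $K$, so that $\|W^b-W^f\|_{C^{m+2}}\le\varrho/2$ for $\tau\le\tau_0$.

For $\tau_1<\tau_0$ solve (3.5) with $W(\tau_1)=W^b(\tau_1)$, and put $Z=W-W^b$. Both $Z$ and $\cN W^b$ remain locally in $H^m$ when extended by zero to $s<0$. So the $H^m$ energy estimate for $Z$ has no boundary terms. As long as $\|Z\|_m$ is below a small fixed constant, the square root $\mathcal Y$ of this energy satisfies
$$\mathcal Y'\le C_m\mathcal Y+C_{m,K}\,e^{K\tau}.$$
The constant $C_m$ depends only on $W^f$, $\varrho$ and the coefficients, and not on $K$. For $K>C_m$ we get $\|Z\|_m\le Ce^{K\tau}$, uniformly in $\tau_1$. After decreasing $\tau_0$, the solution therefore reaches $\tau_0$. A locally convergent subsequence as $\tau_1\to-\infty$ gives $W$.

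For $\tau\le\tau_0$ and functions within $\varrho$ of $W^f$ in $C^1$, the coefficient of $\mathcal E$ in (4.2) is at most $2C_0-1$, with $C_0$ independent of $K$. Take $K\ge2C_0$. Then (4.2), integrated from $-\infty$, gives uniqueness.

Finally apply (4.2) to $W^\ve$ and $W^0$. The residual and the boundary difference are $O(\ve)$, and $\|W^\ve-W^0\|_0\le C(\ve+e^{K\tau})$ by Lemma 3.1. Let $e^{K\tau_1}=\ve$. The difference is $O(\ve)$ for $\tau\le\tau_1$. For $\tau_1\le\tau\le\tau_0$ it is at most $C\ve e^{-C_0\tau_1}\le C\ve^{1/2}$.\qed

\sect{\S5. The global axisymmetric jet}

In this section $\ve=0$, so that $t=y$.

\medskip
{\bf Theorem 5.1.} {\it The solution $W^0$ exists for all $\tau$ and has values in a fixed set $\cK_R$. For some $\delta>0$ it satisfies $\si|\na W^0|\le Ct^{-\delta}$.}

\medskip
{\bf Proof.} By uniqueness, $W^0$ is invariant under rotations about the axis and reflections in meridian planes. So the flow is axisymmetric and has no swirl. For very negative $\tau$, the nonzero eigenvalues of $\cM^f$ show that streamlines and $C_+$ characteristics have a speed $ds/d\tau$ bounded below by a positive constant. Followed backwards, they therefore reach the head at some $t>1$. In particular $\Theta$ is constant and (2.3) holds. We divide the rest of the proof into four steps.

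\medskip
{\bf Step 1. Equations for the axial derivatives.} Put
$$D_\pm=t\p_t+t\cot(\theta\pm\mu)\p_{x_3},\qquad f_\pm=\frac{\sin\theta\sin\mu}{\sin(\theta\pm\mu)}=\frac1{\cot\mu\pm\cot\theta},\qquad g_\pm=-t\p_{x_3}R_\pm=\p_\xi R_\pm,$$
where $\p_t$ is taken at fixed $x_3$. Let $\Delta=\cot(\theta-\mu)-\cot(\theta+\mu)\ge0$. Then (2.3) gives
$$D_\pm R_\pm=\mp f_\pm,\qquad D_+R_-=f_-+\Delta g_-,\qquad D_-R_+=-f_+-\Delta g_+.\eqno(5.1)$$
Differentiation in $x_3$ yields $D_\pm g_\pm=g_\pm-g_\pm\,t\p_{x_3}\cot(\theta\pm\mu)\pm t\p_{x_3}f_\pm$. We insert $-t\p_{x_3}\theta=\frac12(g_++g_-)$ and $-t\p_{x_3}\mu=\frac12\mu'(g_+-g_-)$ to get
$$D_\pm g_\pm=g_\pm-g_\pm\,\frac{g_++g_-+\mu'(g_\pm-g_\mp)+2\sin^2\mu}{2\sin^2(\theta\pm\mu)}-\zeta_\pm(g_\pm-g_\mp),\eqno(5.2)$$
where
$$\zeta_\pm=\frac{\mu'\sin^2\theta-\sin^2\mu}{2\sin^2(\theta\pm\mu)}.$$
Condition (1.6) says exactly that $\sin(\theta\pm\mu)>0$ and $\zeta_\pm>0$ on $\cT$. Fix a compact neighborhood $\cT'$ of $\cT$ on which this remains true.

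On the head, $\na R_+$ is determined by the tangential derivative and by $D_+R_+$. So $g_+$ has the same value there as in the radial flow:
$$g_+=\sin^2\theta\,(1+2\tan\mu\cot\theta),\qquad\vp_0-\tfrac12N_0\le\theta\le\vp_0,\qquad\mu=O(\si).\eqno(5.3)$$

We shall use the following comparison principle for systems such as (5.2). Suppose that the pair of unknowns starts in a square $[\underline g(t),\overline g(t)]^2$, that the $+$ component lies in $[\underline g,\overline g]$ on the head, and that the right hand sides do not point outwards on the moving sides of the square. Then the pair stays in the square. Indeed, backward characteristics have bounded speed in $s$ on compact time intervals, and only the $C_+$ characteristics cross $s=0$. Integration along them shows that the supremum of the distance to the square is bounded by a multiple of its own time integral.

\medskip
{\bf Step 2. The invariant region.} By (4.4), for very negative $\tau$ the state lies in $\cT'$. Also $g_-\ge C^{-1}\om^{-1}$, because $\p_dR_-\le-C^{-1}$ in the fan at the lip. Decrease $\tau_0$ so that the state is in $\cT'$ and $g_-\ge1$ for $\tau\le\tau_0$. When $0\le g_+\le1$, (5.2) gives $D_+g_+\ge g_-(\zeta_+-Cg_+)-Cg_+$. This is positive for small $g_+$. By (5.3), $g_+$ is therefore bounded below by a positive constant for $\tau\le\tau_0$. Thus $C^{-1}\le g_\pm\le C$ at $\tau_0$.

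For $\tau\ge\tau_0$, as long as the state remains in $\cT'$, a large square $[0,\overline g]^2$ is invariant. Indeed, the right hand side of (5.2) is $\zeta_\pm g_\mp\ge0$ when $g_\pm=0$, and it is at most $\overline g-\frac12\overline g^2$ when $g_\pm=\overline g$. Hence
$$0\le g_\pm\le\overline g\qquad(\tau\ge\tau_0),\eqno(5.4)$$
with $\overline g$ independent of time.

Now follow a $C_+$ characteristic from the head, where the state is in $\cT$. By (5.1), $R_+$ decreases, so $\theta+N\le\vp_0+N_0$. Where $\theta\le\frac\pi2$ we have $f_-\ge f_+$, and so
$$4D_+(\theta-\tfrac12N)=D_+(R_++3R_-)\ge3f_--f_+\ge0.$$
Where $\theta\ge\frac\pi2$ we have $\theta>\vp_0$, hence $N<N_0$, and so $\theta-\frac12N>\vp_0-\frac12N_0$. Together with (2.4), this shows that the state is in $\cT$. By continuity it can never leave $\cT'$.

By (5.4) and (3.4), $\p_dU$ is bounded on bounded time intervals. So are $W=d^{-1}\int_0^d\p_dU$ and $\p_sW$. Moreover $H$ is uniformly positive for states in $\cT$. Lemma 4.2 shows that $W^0$ is global.

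\medskip
{\bf Step 3. The limit of the gradient.} By (5.1) and (5.4), $D_+N\le-\frac12(f_++f_-)\le-C^{-1}N$. With (5.3) this gives $N=O(t^{-\delta})$ for some $\delta\in(0,b]$, and then $D_\pm\theta=O(t^{-\delta})$. Put $G_\pm=g_\pm/\sin^2\theta$ and $k_\pm=\frac12(1\pm\ka)$. For $\tau\ge\tau_0$, (5.2) becomes
$$D_\pm G_\pm=G_\pm\big(1-k_+G_\pm-k_-G_\mp+\mathfrak e_\pm\big)-\zeta_\pm(G_\pm-G_\mp),\qquad|\mathfrak e_\pm|\le C_1t^{-\delta}.$$
We take $C_1$ so large that also $1\le G_+\le1+C_1t^{-\delta}$ on the head. Solve
$$t\overline G'=\overline G\big(1-k_+\overline G-k_-\underline G+C_1t^{-\delta}\big),\qquad t\underline G'=\underline G\big(1-k_+\underline G-k_-\overline G-C_1t^{-\delta}\big),$$
starting at $\tau_0$ from a small $\underline G>0$ and a large $\overline G$. Since $k_++k_-=1$, the inequalities $0<\underline G\le1$ and $\overline G\ge1+C_1t^{-\delta}$ are preserved. The comparison principle gives $\underline G\le G_\pm\le\overline G$. The function $z=\log(\overline G/\underline G)$ satisfies
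$$tz'=-\ka(\overline G-\underline G)+2C_1t^{-\delta}\le-\ka(1-e^{-z})+2C_1t^{-\delta}.$$
So $z$ is bounded, and then it decays like a power of $t$. After decreasing $\delta$ we have $G_\pm=1+O(t^{-\delta})$.

\medskip
{\bf Step 4. Bounds for $W^0$.} We have $v^1=-\cot\theta-\xi$, $\p_\xi v^1=\frac12(G_++G_-)-1$ and $\p_\xi N=\frac12(g_+-g_-)$. Step 3 gives $\si\p_\xi U=O(t^{-\delta})$. As in Step 2,
$$\si(|W|+|\p_sW|)\le Ct^{-\delta}.$$
In particular $(a,v)\to0$. The functions $\si\cA^1$ and $\si^2F$ vanish to first and second order at $(a,v)=0$. The mean value theorem, applied in (3.6), therefore gives $|\cM|\le C(1+|W|)$ and $|\cF|\le C(1+|W|)^2$ for large $t$. Then (3.5) yields
$$|\p_\tau W+\om\Lambda W|\le Ct^{-\delta}(1+|W|).$$
Since $\Lambda\ge0$, Gronwall's inequality shows that $W$ is bounded.\qed

\sect{\S6. Higher-order estimates and three-dimensional stability}

{\bf Theorem 6.1.} {\it For small $\ve$ the solution $W^\ve$ exists for all $\tau$ and is $C^\infty$. It satisfies
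$$|W^\ve-W^0|+\si^{7/8}|\na(W^\ve-W^0)|\le C\ve^{1/12},\qquad|\na W^\ve|\le C\si^{-3/4},\qquad W^\ve_P\ge C^{-1},\eqno(6.1)$$
where $W_P$ denotes the first component.}

\medskip
{\bf Proof.} Take $m=6$, and write $W=W^\ve$, $Y=W-W^0$. For $\tau\le\tau_0$, (4.4) and interpolation give $\|Y\|_{C^1}\le C\ve^{1/4}$. Fix $\varrho>0$ and $R$ so that, for small $\ve$, all values within $2\varrho$ of $W^0$ lie in $\cK_R$. Suppose that on some interval starting at $\tau_0$,
$$|Y|\le\varrho,\qquad|\na Y|\le\si^{-7/8}.\eqno(6.2)$$
By Theorem 5.1, the function
$$\Phi(\tau)=\si\big(1+\|\na W\|_{L^\infty}+\|\na W^0\|_{L^\infty}\big)$$
then has an integral bounded independently of the interval and of $\ve$.

Let $\mathcal E_k=\sum_{|\nu|\le k}\int\chi H\na^\nu W\cdot\na^\nu W$ for $1\le k\le3$. Apply $\na^\nu$ to (3.5). The matrix $\Lambda$ commutes with $\na^\nu$, and all the variable coefficients carry a factor $\si$. By Moser's inequalities, the commutators and the lower order terms are bounded in $L^2(\chi)$ by $C\Phi(1+\mathcal E_k)^{1/2}$. The boundary term is
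$$\si\sum_{|\nu|\le k}\int_{s=0}\chi\,H\cM_0\na^\nu W\cdot\na^\nu W\,d\psi\le C\si^{3-2k},$$
by compatibility and (3.9). With (4.1) we obtain
$$\mathcal E_k'\le C\Phi\,(1+\mathcal E_k)+C\si^{3-2k}.$$
Consequently
$$\|W\|_1\le C,\qquad\|W\|_3\le C\si^{-3/2}.\eqno(6.3)$$
The same bounds hold for $W^0$, and hence for $Y$.

For the operator $\cN$ with parameter $\ve$ we have $|\cN W^0|\le C\ve\Phi$, and $Y=O(\ve)$ on $s=0$. Lemma 4.1 and (4.4) give $\|Y\|_0\le C\ve^{1/2}$. Thus
$$\|Y\|_1\le C\|Y\|_0^{2/3}\|Y\|_3^{1/3}\le C\ve^{1/3}\si^{-1/2}.$$
Taking the geometric mean with $\|Y\|_1\le C$, we get $\|Y\|_1\le C\ve^{1/6}\si^{-1/4}$. The two-dimensional inequality $\|\na f\|_{L^\infty}\le C\|f\|_1^{1/2}\|f\|_3^{1/2}$ now gives
$$|\na Y|\le C\ve^{1/12}\si^{-7/8},\qquad|\na W|\le C\si^{-3/4}.$$
By (4.3),
$$|\p_\tau Y+\om\Lambda Y|\le C\ve^{1/12}\si^{1/8}+C\Phi\,(|Y|+\ve),$$
so that $|Y|\le C\ve^{1/12}$. For small $\ve$ this improves (6.2). By continuity and Lemma 4.2, the solution is global and the first two estimates in (6.1) hold.

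For any larger $m$, the construction in Theorem 4.3 needs no further smallness of $\ve$, and by uniqueness it gives the same solution near the lip. Lemma 4.2 propagates this regularity. So $W$ is $C^\infty$.

It remains to bound $W_P=P/d$ from below. Such a bound holds on the head. It also holds for $\tau\le\tau_0$, after decreasing $\tau_0$, since $W^f_P=P(d)/d>0$. Along a streamline, the derivative of $s$ with respect to $\tau$ is $\si(V\cdot n-\si^{-1}t\p_th_d)/(d\ell)=O(\si)$. By (2.2), Lemma 2.1(i) and (3.4), the derivative of $P$ is $O(\Phi|P|)$. Hence the derivative of $W_P$ is $O(\Phi|W_P|)$. Every streamline comes from the head or from $\tau=\tau_0$, and $\Phi$ is integrable on $[\tau_0,\infty)$. This proves the last estimate.\qed

\sect{\S7. Proofs of the main results}

{\bf Proof of Theorem 1.1.} Let
$$\Omega=\{t\le1,\ x_3>0,\ r>r_0\}\cup\{t>1,\ \xi<h_0(t,\psi)\}.$$
In the part where $t>1$ and $h_1\le\xi<h_0$, define the flow by (3.3) and Theorem 6.1. The remaining part lies in $\{r>r_0\}$, because $h_1$ decreases in $t$. There we take the flow of Lemma 2.2. The two flows agree on $\Sigma_h$ by (3.7). By (3.4) and (6.1), the resulting $(a,\be,\Theta)$ is locally Lipschitz in $\bar\Omega\setminus\Gamma$, with $a>0$ in $\Omega$ and $a=0$ on $\Sigma_v$. It solves (2.1) almost everywhere, and hence (1.1). Property (c) follows from $W=W^f+O(\om)$ in $C^1$. So we have a classical jet, and (i) follows from the construction in \S3.

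In the fan, $r$ is comparable to $t$, and $c$ is comparable to $\si d$ by (6.1). Moreover $\dist(x,\Gamma)$ is comparable to $t-1$, and $\dist(x,\Sigma_v)$ is comparable to $t(h_0-\xi)=(t-1)\ell d$. In the rest of $\Omega$, $c$ is comparable to $r^{-b}$ and the two distances are comparable to each other. Finally $|\be-x/r|\le C|v|\le Cr^{-b}$. This proves (ii).

Since $\rho=(\ka^2a^2/\gamma)^{1/(\gamma-1)}e^{-S/\gamma}$, the function $r^2\rho$ equals $P^{1/\ka}e^{-S/\gamma}$ times a function of the direction. Its extension by zero is locally Lipschitz for large $r$. By (2.2), (3.4) and (6.1),
$$|r\p_r(r^2\rho)|\le Cr^{-b/4}\qquad\text{almost everywhere}.$$
Thus $r^2\rho=\rho_\infty+O(r^{-b/4})$, uniformly in the direction and in $\ve$. The bounds for $\rho_\infty$ follow from (ii). For fixed large $r$, the density converges uniformly as $\ve\to0$, by Lemma 2.2 and (6.1). Hence so does $\rho_\infty$.\qed

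{\bf Proof of Theorem 1.2.} By (2.4), the head reaches the axis where $N=N_0-2\vp_0>0$. This happens at a finite $r$, and the meridians of the head meet the axis at the angle $\mu>0$.

The argument which led to (3.11) is local and works in any admissible coordinates. It shows that the jump of the normal derivative across $\Sigma_h$ is a multiple of $\br$, and that its amplitude satisfies a Riccati equation whose coefficients depend only on the upstream flow. That flow is radial. So the equation holds along each meridian, and we may compute it from (2.3), whether or not the downstream flow is symmetric.

The gradient of $R_+$ and the derivative $\p_-R_-$ are continuous across the head. Let $J$ be the jump of $\p_+R_-$. The jumps of $\p_+\theta$ and $\p_+\mu$ are then $\frac12J$ and $-\frac12\mu'J$. Apply $\p_+$ to the equation for $R_-$, and use
$$\sin2\mu\,[\p_-,\p_+]=\big(\cos2\mu\,\p_-(\theta+\mu)-\p_+(\theta-\mu)\big)\p_++\big(\cos2\mu\,\p_+(\theta-\mu)-\p_-(\theta+\mu)\big)\p_-.$$
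Since $\sin\theta/y=1/r$ is bounded on the head, we find
$$\p_-J=\Big(\frac{\sin\mu\cos\theta}{2y}+O(1)\Big)J-\frac{1+\mu'}{2\sin2\mu}J^2.$$
By (c), $J\ne0$ near the lip, and so $J$ never vanishes. Now $\p_-y=\sin(\theta-\mu)=-\sin\mu\cos\theta+O(y)$. Therefore $w=1/(y^{1/2}J)$ satisfies
$$\p_-w=O(1)\,w+O(y^{-1/2}).$$
The function $y^{-1/2}$ is integrable along the meridian up to the axis. Hence $w$ is bounded, and $|J|\ge C^{-1}y^{-1/2}$. This is incompatible with (a).\qed

Corollary 1.3 follows from Theorems 1.1 and 1.2 and Lemma 2.3.

\sect{References}
{\small
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{0pt}
\item S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, Comm. Partial Differential Equations 14 (1989).
\item G. Chen, F. A. El-Katri, Y. Hu, Y. Shen, Global solution and singularity formation for the supersonic expanding wave of compressible Euler equations with radial symmetry, arXiv:2404.07830.
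\item S. Chen, A. Qu, Interaction of rarefaction waves in jet stream, J. Differential Equations 248 (2010).
\item R. Courant, K. O. Friedrichs, Supersonic Flow and Shock Waves, Interscience, 1948.
\item M. Grassin, Global smooth solutions to Euler equations for a perfect gas, Indiana Univ. Math. J. 47 (1998).
\item J. Jia, T. Luo, Multi-dimensional centered rarefaction waves of gas dynamics with vacuum states, arXiv:2610.18177.
\item T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, Arch. Rational Mech. Anal. 58 (1975).
\item S. Kichenassamy, Fuchsian Reduction, Birkh\"auser, 2007.
\item T.-W. Luo, P. Yu, On the stability of multi-dimensional rarefaction waves I, II, arXiv:2302.09714, arXiv:2305.06308.
\item A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984.
\item T. Makino, S. Ukai, S. Kawashima, Sur la solution \`a support compact de l'\'equation d'Euler compressible, Japan J. Appl. Math. 3 (1986).
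\item R. E. Meyer, The method of characteristics for problems of compressible flow involving two independent variables, Part II, Quart. J. Mech. Appl. Math. 1 (1948).
\item A. Pandey, T. Raja Sekhar, Sonic-supersonic jet flows from a straight two-dimensional nozzle with van der Waals equation of state, arXiv:2607.20203.
\item A. Qu, W. Xiang, Three-dimensional steady supersonic Euler flow past a concave cornered wedge with lower pressure at the downstream, Arch. Ration. Mech. Anal. 228 (2018), 431--476.
\item A. D. Rendall, Reduction of the characteristic initial value problem to the Cauchy problem and its applications to the Einstein equations, Proc. Roy. Soc. London A 427 (1990).
\item D. Serre, Solutions classiques globales des \'equations d'Euler pour un fluide parfait compressible, Ann. Inst. Fourier 47 (1997).
\item G. A. Simons, Effect of nozzle boundary layers on rocket exhaust plumes, AIAA J. 10 (1972).
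\item M. E. Taylor, Partial Differential Equations III, Springer, 1996.
\item C. Wang, Z. Xin, Global smooth supersonic flows in infinite expanding nozzles, arXiv:1410.3937.
\item G. Xu, H. Yin, On global multidimensional supersonic flows with vacuum states at infinity, arXiv:1407.7383.
\item G. Xu, H. Yin, Three-dimensional global supersonic Euler flows in the infinitely long divergent nozzles, SIAM J. Math. Anal. 53 (2021).
\item R. Zhang, Local and global results on three dimensional rarefaction waves in spherical symmetry, arXiv:2512.00353.
\end{enumerate}}

\end{document}
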